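\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\FC}{\mathfrak C}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\renewcommand{\phi}{\varphi}

\title{An elementary proof of the $KK$-uniqueness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Szab\'o proved that two absorbing representations $A\to\M(B)$ which form a Cuntz pair with trivial $KK$-class are asymptotically conjugate by a path of unitaries in $1+B$ starting at $1$. We give a short proof of his theorem in its full generality, which covers equivariant, nuclear and ideal-related $KK$-theory. The path is built directly from a null-homotopy of the pair. The proof does not use $K_1$-injectivity, Paschke duality, operator homotopy or the stable uniqueness theorem. The last of these is reproved along the way.
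\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a separable $C^*$-algebra and $B$ a $\sigma$-unital stable $C^*$-algebra. In Cuntz's picture \cite{Cu}, $KK(A,B)$ is the group of homotopy classes of pairs of $*$-homomorphisms $\phi,\psi\colon A\to\M(B)$ that agree modulo $B$. Suppose that $\phi$ and $\psi$ are absorbing and $[\phi,\psi]=0$. Szab\'o's uniqueness theorem \cite[Theorem A]{Sz} provides a norm-continuous path of unitaries $v_t\in 1+B$ with $v_0=1$ and $v_t\phi(a)v_t^*\to\psi(a)$ for all $a\in A$. We prove the general form of this result, \cite[Theorems C and 4.6]{Sz}.

\subsection*{Statement}
We recall the definitions from \cite{Th,GS,Sz}. Let $G$ be a second-countable locally compact group with actions $\alpha$ on $A$ and $\beta$ on $B$. Assume that $\beta$ is \emph{strongly stable}, that is, conjugate to $\beta\otimes\mathrm{id}_{\K}$. Every finite or countable direct sum of copies of the Hilbert module $B$ is then equivariantly isomorphic to $B$. In this way direct sums of representations on $B$ are again regarded as representations on $B$.

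A \emph{cocycle representation} $(\phi,\bu)$ consists of a $*$-homomorphism $\phi\colon A\to\M(B)$ and a strictly continuous unitary $\beta$-cocycle $\bu\colon G\to\M(B)$ such that $\operatorname{Ad}(\bu_g)\circ\beta_g\circ\phi=\phi\circ\alpha_g$. Two of them, $(\phi,\bu)$ and $(\psi,\bv)$, form a \emph{Cuntz pair} if $\phi-\psi$ and $\bu-\bv$ are norm-continuous maps into $B$. (Continuity of $\bu-\bv$ is part of the definition in \cite{Th}. It is omitted in \cite{Sz} because it is automatic \cite[Proposition 6.9]{Sz21}.) A \emph{homotopy} is a Cuntz pair for $C([0,1],B)$. A \emph{cocycle pair} is a Cuntz pair with $\phi=\psi=0$. A Cuntz pair is \emph{anchored} if its underlying cocycle pair $((0,\bu),(0,\bv))$ is homotopic to $((0,1),(0,1))$.

A set $\FC$ of cocycle representations is \emph{eligible} if it contains every $(0,\bu)$ and is closed under weak containment, a notion recalled in Section~\ref{sec:proof}. A \emph{$\FC$-homotopy} is a homotopy through pairs of members of $\FC$. The $\FC$-homotopy classes of Cuntz pairs in $\FC$ form a group under direct sum, in which pairs with equal entries represent zero. Its quotient by the classes of cocycle pairs is $KK^G(\FC;\alpha,\beta)$. Suitable choices of $G$ and $\FC$ give ordinary, equivariant, nuclear and ideal-related $KK$-theory.

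A norm-continuous path of unitaries $(v_t)_{t\ge0}$ in $\M(B)$ \emph{carries} $(\phi,\bu)$ to $(\psi,\bv)$ if
\[
\|v_t\phi(a)v_t^*-\psi(a)\|\to0,\qquad
\sup_{g\in K}\|v_t\bu_g\beta_g(v_t)^*-\bv_g\|\to0\qquad(t\to\infty)
\]
for all $a\in A$ and all compact $K\subseteq G$. One representation \emph{absorbs} another if some such path carries the first to their direct sum. (In \cite{Sz} the errors must also lie in $B$; we do not need this.) An element of $\FC$ is \emph{absorbing} if it absorbs every element of $\FC$.

\begin{theorem}
Let $A$ be separable, $B$ $\sigma$-unital, $\beta$ strongly stable and $\FC$ eligible. Let $(\phi,\bu),(\psi,\bv)\in\FC$ form an anchored Cuntz pair, with $(\phi,\bu)$ absorbing in $\FC$. Then the pair is zero in $KK^G(\FC;\alpha,\beta)$ if and only if some norm-continuous path of unitaries $v_t\in1+B$ with $v_0=1$ carries $(\phi,\bu)$ to $(\psi,\bv)$.

In that case one can take $v_t=e^{ih_t}e^{ih'_t}$, where $h$ and $h'$ are norm-continuous paths of self-adjoint elements of $B$ of norm at most $\pi/2$, starting at $0$.
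\end{theorem}

\subsection*{Previous work}
The \emph{stable} uniqueness theorem of Lin \cite{Li} and Dadarlat--Eilers \cite{DE} gives a conclusion of this kind after a further representation is added to both $\phi$ and $\psi$. Gabe \cite{Ga} proved an ideal-related version and Gabe--Szab\'o \cite{GS} an equivariant one. (Szab\'o also mentions a recent treatment of the stable theorem by Cuntz, which I have not seen.) The extra summand was removed for $B=\K$ in \cite{DE}, in the presence of a UHF or Jiang--Su tensor factor in \cite{Sc,CGSTW,FS}, and in further cases in \cite{LN,HW}. The general problem was posed in \cite{CGSTW} and solved by Szab\'o \cite{Sz}.

His proof is the only one I know of. It has four main ingredients:
\begin{enumerate}
\item Kasparov's theorem that homotopy implies stable operator homotopy, in the form proved in \cite{GS} and adapted to $\FC$ in \cite[Section 3]{Sz};
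\item a Paschke duality theorem \cite[Theorem 4.4]{Sz};
\item $K_1$-injectivity of the Paschke dual algebra \cite[Theorem 2.8]{Sz}, which builds on \cite{CH,BRR} and the $K$-theory of properly infinite algebras;
\item a theorem of \cite{GS} that replaces unitary paths in the dual algebra by paths in $1+B$.
\end{enumerate}

\subsection*{What is new}
The proof below uses none of (1)--(4), and it quotes no theorem of $K$-theory or $KK$-theory. Its only analytic tool is a quasicentral approximate unit, whose construction we include. It also gives two small additions to Szab\'o's statement: absorption is used for only one of the two representations, and $v_t$ is a product of two exponentials of controlled size. We do not reprove (2) and (3), which are of independent interest.

Here is the idea. Let $(\Phi_s,\Psi_s)_{s\in[0,\infty]}$ be a homotopy from $(\phi,\psi)$ to a pair with equal entries. A $2\times2$ rotation whose angle is a quasicentral approximate unit almost turns $\Phi_s\oplus\Psi_{s'}$ into $\Psi_s\oplus\Phi_{s'}$ when $s'$ is close to $s$. So for small $\delta$, two layers of rotations give
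\begin{equation}\label{eq:idea}
\begin{aligned}
&(\Phi_0\oplus\Psi_\delta)\oplus(\Phi_\delta\oplus\Psi_{2\delta})\oplus(\Phi_{2\delta}\oplus\Psi_{3\delta})\oplus\cdots\\
\rightsquigarrow\quad&\Psi_0\oplus(\Phi_\delta\oplus\Psi_\delta)\oplus(\Phi_{2\delta}\oplus\Psi_{2\delta})\oplus\cdots\\
\rightsquigarrow\quad&\Psi_0\oplus(\Psi_\delta\oplus\Phi_\delta)\oplus(\Psi_{2\delta}\oplus\Phi_{2\delta})\oplus\cdots.
\end{aligned}
\end{equation}
The first summand has changed from $\phi$ to $\psi$, and the others are back where they started. This leads to stable uniqueness. To remove the extra summand, we slide it to infinity inside $\phi$, as in Hilbert's hotel. The difference $\psi-\phi$ is compact, so in the limit it is not disturbed. This observation (Lemma~\ref{lem:hotel}) is what makes $K_1$-injectivity unnecessary.

Several of the devices are old. Quasicentral approximate units are as in \cite{Ar} and \cite[Lemma 1.4]{Ka}, and Gabe and Szab\'o \cite{GS} use them to move unitaries into $1+B$. Sampling a homotopy and pairing the summands in two ways is an Eilenberg swindle familiar from classification theory; see for example \cite{Da,Ph}.

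\section{Notation}

We treat the homomorphism and the cocycle together. A reader interested only in ordinary $KK$-theory can ignore $G$, every $\beta_x$ and every superscript $\circ$.

All Hilbert modules $E,F$ are finite or countable direct sums of copies of $B$, and $\beta_g$ acts on them coordinatewise. We write $\K(E)$ for the compact operators, so $\K(B)=B$. A superscript $\infty$ denotes the direct sum of countably many copies.

Let $A_0$ be a countable dense subset of the unit ball of $A$, with the discrete topology. Put $X=A_0\sqcup G$, and $\beta_x=\mathrm{id}$ for $x\in A_0$. Choose compact sets $X_0\subseteq X_1\subseteq\cdots$ whose interiors cover $X$. A \emph{family} is a function $T$ on $X$ of the form
\[
T(x)=T^\circ(x)\beta_x,\qquad T^\circ(x)\text{ an adjointable operator}.
\]
Thus $T(x)$ is a bounded $\mathbb C$-linear map and $\|T(x)\|=\|T^\circ(x)\|$. In particular, the norm of a direct sum is the supremum of the norms. Families can be composed on either side with adjointable operators, and $(STS')^\circ(x)=ST^\circ(x)\beta_x(S')$. We topologize families by the seminorms $\|T\|_n=\sup_{x\in X_n}\|T(x)\|$ and write
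\[
T_t\approx T'_t\quad\text{if}\quad\lim_{t\to\infty}\|T_t-T'_t\|_n=0\text{ for every }n.
\]
A family $T$ is \emph{compact} if $T^\circ$ is a norm-continuous map into the compact operators.

We record a cocycle representation $(\phi,\bu)$ as a single family of contractions $\phi$ by setting $\phi(g)=\bu_g\beta_g$, and call it a \emph{representation}. Then $(\phi,\psi)$ is a Cuntz pair exactly when $\psi-\phi$ is compact. A unitary path $v$ carries $\phi$ to $\psi$ exactly when $v_t\phi v_t^*\approx\psi$, or equivalently $v_t\phi\approx\psi v_t$. An \emph{admissible path} on $E$ is a norm-continuous path of unitaries $u_t\in1+\K(E)$, $t\ge0$, with $u_0=1$.

Representations $\rho_y$ on $E$ depend \emph{strictly continuously} on a parameter $y$ if $(y,x)\mapsto\rho^\circ_y(x)$ is strictly continuous. In that case
\begin{equation}\label{eq:cont}
\rho_yz\ \text{ and }\ z\rho_y\ \text{ are jointly continuous in $y$ and $z\in\K(E)$},
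\end{equation}
because $\rho_y^\circ(x)\beta_x(z)$ and $z\rho_y^\circ(x)$ are norm-continuous in $(x,y,z)$ and each $X_n$ is compact.

\section{From a homotopy to a unitary path}\label{sec:stable}

Throughout this section $(\Phi_s,\Psi_s)$ is a homotopy of Cuntz pairs on $B$, parametrized by the compact interval $[0,\infty]$, with
\[
(\Phi_0,\Psi_0)=(\phi,\psi),\qquad\Phi_\infty=\Psi_\infty.
\]
Put $k_s=\Psi_s-\Phi_s$. Then $\Phi_s$ and $\Psi_s$ are strictly continuous in $s$, and $(s,x)\mapsto k_s^\circ(x)$ is a norm-continuous map into $B$ that vanishes for $s=\infty$. Let $I=C_0([0,\infty),B)$, with elements extended by $0$ at $\infty$. The first lemma is standard.

\begin{lemma}\label{lem:unit}
There is a norm-continuous path $(e_t)_{t\ge0}$ of positive contractions in $I$ with $e_0=0$ such that, uniformly in $s$,
\[
[e_t(s),\Phi_s]\approx0,\qquad(1-e_t(s))k_s\approx0,\qquad k_s(1-e_t(s))\approx0.
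\]
\end{lemma}

\begin{proof}
Fix $n\ge1$ and let $D=C(X_n,I)$. Then $\Phi^\circ\in\M(D)$ and $k^\circ\in D$. An approximate unit $(f_i)$ of $I$, viewed as constant functions, is an approximate unit of $D$. So is $f_i'(x)=\beta_x(f_i)$, being its image under an automorphism of $D$. Discarding early terms, we may assume that $(1-f_i)k^\circ$ and $k^\circ(1-f_i')$ have norm less than $1/n$ for all $i$.

The bounded sequence $f_i\Phi^\circ-\Phi^\circ f_i'$ in $D$ tends to $0$ strictly, hence weakly. By the Hahn--Banach theorem, some convex combination of its terms has norm less than $1/n$. Let $e_n$ be the same convex combination of the $f_i$. For $t=n$, the three families in the statement have $\|\cdot\|_n<1/n$ for all $s$. Put $e_0=0$ and interpolate linearly.
\end{proof}

For $e=e_t(s)$, put $c=\cos(\pi e/2)$, $d=\sin(\pi e/2)$ and
\begin{equation}\label{eq:R}
R_t(s)=\begin{pmatrix}c&-d\\ d&c\end{pmatrix}
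=\exp\left(\frac\pi2\begin{pmatrix}0&-e\\ e&0\end{pmatrix}\right)\in1+M_2(B).
\end{equation}
This unitary is norm-continuous in $(t,s)\in[0,\infty)\times[0,\infty]$. It equals $1$ if $t=0$ or $s=\infty$.

\begin{lemma}[Swapping]\label{lem:swap}
There is a continuous function $\delta\colon[0,\infty)\to(0,1]$ such that, both for $s'=s$ and for $s'=s+\delta(t)$,
\[
R_t(s)(\Phi_s\oplus\Psi_{s'})\approx(\Psi_s\oplus\Phi_{s'})R_t(s)\qquad\text{uniformly in }s.
\]
\end{lemma}

\begin{proof}
Let $\Delta(t,s,s')$ be the left side minus the right side. Then
\[
\Delta(t,s,s)=\begin{pmatrix}[c,\Phi_s]-k_sc&-[d,\Phi_s]-[d,k_s]\\ {}[d,\Phi_s]&[c,\Phi_s]+ck_s\end{pmatrix}.
\]
Since $c$ and $d$ are entire power series in $e$ and $\|[e^m,\Phi_s]\|_n\le m\|[e,\Phi_s]\|_n$, Lemma~\ref{lem:unit} gives $[c,\Phi_s]\approx0$ and $[d,\Phi_s]\approx0$. Each of $c$ and $1-d$ is the product of $1-e$ with a fixed continuous function of $e$. Hence $ck_s$, $k_sc$ and $[d,k_s]=-[1-d,k_s]$ are also $\approx0$. So $\Delta(t,s,s)\approx0$, uniformly in $s$.

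With $z=R_t(s)-1\in M_2(B)$ we have
\[
\Delta(t,s,s')=z(\Phi_s\oplus\Psi_{s'})-(\Psi_s\oplus\Phi_{s'})z+\big((-k_s)\oplus k_{s'}\big).
\]
By \eqref{eq:cont}, the map $(t,s,\varepsilon)\mapsto\Delta(t,s,s+\varepsilon)$ is therefore continuous on the compact set $[n,n+1]\times[0,\infty]\times[0,1]$. So there is $\delta_n\in(0,1]$ such that
\[
\|\Delta(t,s,s+\varepsilon)-\Delta(t,s,s)\|_n\le2^{-n}
\]
for all $t\in[n,n+1]$, all $s$ and all $\varepsilon\in[0,\delta_n]$. Take any continuous $\delta>0$ with $\delta\le\delta_n$ on $[n,n+1]$ for every $n$.
\end{proof}

Put $s_j=j\delta(t)$ for $j\ge0$, and define
\[
\eta_t=\bigoplus_{j\ge1}(\Psi_{s_j}\oplus\Phi_{s_j})\quad\text{on }F=(B\oplus B)^\infty.
\]
Each summand is strictly continuous in $t$ and contractive, so $\eta_t$ is strictly continuous in $t$.

\begin{lemma}[The swindle]\label{lem:swindle}
There is an admissible path $u$ on $B\oplus F$ with $u_t(\phi\oplus\eta_t)\approx(\psi\oplus\eta_t)u_t$.
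\end{lemma}

\begin{proof}
Number the copies of $B$ in $B\oplus F$ by $0,1,2,\dots$ and put
\[
P_t=\bigoplus_{j\ge0}R_t(s_j),\qquad Q_t=1_B\oplus\bigoplus_{j\ge1}R_t(s_j),\qquad u_t=Q_tP_t.
\]
The blocks of $P_t$ act on the coordinates $(0,1),(2,3),\dots$, and those of $Q_t$ on $(1,2),(3,4),\dots$. On a bounded interval of $t$ the function $\delta$ is bounded away from $0$, so $R_t(s_j)\to1$ uniformly there as $j\to\infty$. Hence $P$, $Q$ and $u$ are admissible.

As pictured in \eqref{eq:idea}, Lemma~\ref{lem:swap} with $s'=s+\delta(t)$ gives
\begin{align*}
P_t(\phi\oplus\eta_t)P_t^*
&=P_t\Big(\bigoplus_{j\ge0}(\Phi_{s_j}\oplus\Psi_{s_{j+1}})\Big)P_t^*\\
&\approx\bigoplus_{j\ge0}(\Psi_{s_j}\oplus\Phi_{s_{j+1}})
=\psi\oplus\bigoplus_{j\ge1}(\Phi_{s_j}\oplus\Psi_{s_j}).
\end{align*}
By Lemma~\ref{lem:swap} with $s'=s$, the conjugate of the last expression by $Q_t$ is $\approx\psi\oplus\eta_t$.
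\end{proof}

The summand $\eta_t$ still depends on $t$. Since $u_t-1$ is compact, we can replace it by a fixed one. The result is the stable uniqueness theorem.

\begin{lemma}[Fixing the summand]\label{lem:fix}
There are times $t_0<t_1<\cdots$ and an admissible path $w$ on $B\oplus F^\infty$ such that $\theta=\bigoplus_{j\ge0}\eta_{t_j}$ satisfies $w_t(\phi\oplus\theta)\approx(\psi\oplus\theta)w_t$.
\end{lemma}

\begin{proof}
Put $z_t=u_t-1$, $\rho_t=\phi\oplus\eta_t$ and $k=\psi-\phi$. Lemma~\ref{lem:swindle} says that
\begin{equation}\label{eq:comm}
[z_t,\rho_t]\approx(k\oplus0)u_t.
\end{equation}
By \eqref{eq:cont} and uniform continuity, we can cut each $[n,n+1]$ into finitely many closed intervals so that, whenever $t$ and $t'$ lie in the same one,
\begin{equation}\label{eq:mesh}
\|(\rho_{t'}-\rho_t)z_t\|_n+\|z_t(\rho_{t'}-\rho_t)\|_n\le2^{-n}.
\end{equation}
Let $0=t_0<t_1<\cdots$ be all the endpoints. This defines $\theta$. Put $\sigma=\phi\oplus\theta$.

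Let $J_j\colon F\to F^\infty$ be the inclusion of the $j$th copy. Define a norm-continuous path of isometries $V_t\colon B\oplus F\to B\oplus F^\infty$ by
\[
V_t=1_B\oplus\big(\sqrt{1-\lambda}\,J_j+\sqrt\lambda\,J_{j+1}\big)
\quad\text{for }t=(1-\lambda)t_j+\lambda t_{j+1},\ 0\le\lambda\le1.
\]
For such $t$, writing $\mu_j=\sqrt{1-\lambda}$ and $\mu_{j+1}=\sqrt\lambda$, we have
\begin{align*}
\sigma V_t-V_t\rho_t&=\sum_{i=j,j+1}\mu_i\,(0\oplus J_i)(\rho_{t_i}-\rho_t),\\
V_t^*\sigma-\rho_tV_t^*&=\sum_{i=j,j+1}\mu_i\,(\rho_{t_i}-\rho_t)(0\oplus J_i^*).
\end{align*}
So \eqref{eq:mesh} gives $\sigma V_tz_t\approx V_t\rho_tz_t$ and $z_tV_t^*\sigma\approx z_t\rho_tV_t^*$. The path $w_t=1+V_tz_tV_t^*$ is admissible, and by \eqref{eq:comm},
\[
[w_t,\sigma]\approx V_t[z_t,\rho_t]V_t^*\approx V_t(k\oplus0)(1+z_t)V_t^*=(k\oplus0)w_t.
\]
The last equality holds because $V_t$ is block diagonal with first block $1_B$. Since $\sigma+(k\oplus0)=\psi\oplus\theta$, this is the claim.
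\end{proof}

\section{Removing the summand}

The next lemma does not depend on Section~\ref{sec:stable}. Its point is that a single path $Z$ works for all compact perturbations of $\phi$.

\begin{lemma}[Hilbert's hotel]\label{lem:hotel}
Let $\phi$ be a representation on $B$ and $\theta$ a representation on $E$, and suppose that $\phi$ absorbs $\theta^\infty$. Then there is a norm-continuous path of unitaries $Z_t\colon B\oplus E\to B$ such that
\[
Z_t(\chi\oplus\theta)Z_t^*\approx\chi
\]
for every representation $\chi$ on $B$ with $\chi-\phi$ compact.
\end{lemma}

\begin{proof}
Put $H=B\oplus E^\infty$ and $\rho=\phi\oplus\theta^\infty$. By hypothesis there is a norm-continuous path of unitaries $U_t\colon B\to H$ with $U_t\phi U_t^*\approx\rho$.

For an integer $n\ge0$, let $W_n\colon H\oplus E\to H$ be the unitary
\[
W_n\big((b,y_1,y_2,\dots),y\big)=(b,y_1,\dots,y_n,y,y_{n+1},\dots).
\]
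Then $W_{n+1}$ is $W_n$ followed by the exchange of copies $n+1$ and $n+2$ of $E$. Join the identity to this exchange by a path of scalar unitary $2\times2$ matrices acting on those two copies. This gives a norm-continuous path of unitaries $(W_r)_{r\ge0}$ with
\[
W_r(\rho\oplus\theta)W_r^*=\rho.
\]
If $\xi=(b,y_1,\dots,y_n,0,\dots)$ and $r\ge n$, then $W_r(\xi,0)=\xi$. Hence $W_r(\xi,0)\to\xi$ as $r\to\infty$, uniformly for $\xi$ in any compact subset of $H$.

Let $b_0\in B$ be strictly positive. Each set $\{U_tb_0:n\le t\le n+1\}$ is compact. So a continuous function $r(t)$ that grows fast enough satisfies
\begin{equation}\label{eq:fast}
\|W_{r(t)}(U_tb_0,0)-U_tb_0\|\to0\qquad(t\to\infty).
\end{equation}
Put $Z_t=U_t^*W_{r(t)}(U_t\oplus1_E)$. Then
\begin{equation}\label{eq:phi}
Z_t(\phi\oplus\theta)Z_t^*\approx U_t^*W_{r(t)}(\rho\oplus\theta)W_{r(t)}^*U_t=U_t^*\rho U_t\approx\phi.
\end{equation}

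Let $Y_t\in\M(B)$ be the isometry $b\mapsto Z_t(b,0)$. By \eqref{eq:fast}, $Y_tb_0\to b_0$. Since $b_0B$ is dense in $B$, we get $Y_tb\to b$ for all $b\in B$, uniformly on compact sets. For $k=\chi-\phi$ we have $Y_tkY_t^*-k=(Y_t-1)kY_t^*+k(Y_t-1)^*$, and so
\[
\|(Y_tkY_t^*-k)(x)\|\le\|(Y_t-1)k^\circ(x)\|+\|(Y_t-1)\beta_x^{-1}(k^\circ(x)^*)\|.
\]
Since $k$ is compact, the right side tends to $0$ uniformly for $x\in X_n$. Thus $Z_t(k\oplus0)Z_t^*=Y_tkY_t^*\approx k$. Adding this to \eqref{eq:phi} proves the lemma.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

We first note that $\FC$ is closed under unitary equivalence and countable direct sums. By definition, a representation $\rho$ on $B$ is \emph{weakly contained} in $\FC$ if the following holds for every contraction $b\in B$. The function $x\mapsto\langle b,\rho(x)b\rangle$ on $A\sqcup G$ can be approximated, uniformly on compact sets, by finite sums of functions $x\mapsto\langle b_j,\rho_j(x)b_j\rangle$ with $\rho_j\in\FC$ and $b_j\in B$. Here $\langle b,b'\rangle=b^*b'$. Now let $\rho=W(\bigoplus_j\rho_j)W^*$ with $\rho_j\in\FC$ and $W$ unitary, and write $W^*b=(b_j)_j$. Then
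\[
\langle b,\rho(x)b\rangle=\sum_j\langle b_j,\rho_j(x)b_j\rangle,
\]
uniformly on $G$ and on bounded subsets of $A$. So $\rho\in\FC$.

\medskip\noindent\emph{``If''.} Given $v$, the pairs $(v_s\phi v_s^*,\psi)$ for $s<\infty$, together with $(\psi,\psi)$ at $s=\infty$, form a $\FC$-homotopy. Hence $[\phi,\psi]=[\psi,\psi]=0$.

\medskip\noindent\emph{``Only if''.} Let $p$ be the given pair and $p_0$ its underlying cocycle pair. Replacing the $*$-homomorphisms by $0$ turns any homotopy into a $\FC$-homotopy of the underlying cocycle pairs. By hypothesis, $p$ is $\FC$-homotopic to a cocycle pair $q$. It follows that $q$ is $\FC$-homotopic to $p_0$. Since $p$ is anchored, $p_0$ is $\FC$-homotopic to $((0,1),(0,1))$. Concatenating these, we obtain a homotopy as in Section~\ref{sec:stable} with all $\Phi_s$ and $\Psi_s$ in $\FC$.

Take $\theta$ and $w$ from Lemma~\ref{lem:fix}. The representation $\theta^\infty$ is a countable direct sum of members of $\FC$, so $\phi$ absorbs it. Take $Z$ from Lemma~\ref{lem:hotel} and put
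\[
v_t=Z_tw_tZ_t^*.
\]
This is a norm-continuous path of unitaries in $1+B$ with $v_0=1$. Using Lemma~\ref{lem:hotel} for $\chi=\phi$, then Lemma~\ref{lem:fix}, and then Lemma~\ref{lem:hotel} for $\chi=\psi$, we get
\[
v_t\phi v_t^*\approx Z_tw_t(\phi\oplus\theta)w_t^*Z_t^*\approx Z_t(\psi\oplus\theta)Z_t^*\approx\psi.
\]

Finally, $v_t=1+S_t(Q_tP_t-1)S_t^*$ for the norm-continuous path of isometries $S_t=Z_tV_t$. Taking block sums of the exponents in \eqref{eq:R} gives $Q_t=e^{i\ell_t}$ and $P_t=e^{i\ell'_t}$. Here $\ell$ and $\ell'$ are norm-continuous paths of compact self-adjoint operators of norm at most $\pi/2$, starting at $0$. So $v_t=e^{ih_t}e^{ih_t'}$ with $h_t=S_t\ell_tS_t^*$ and $h'_t=S_t\ell'_tS_t^*$.\qed

\end{document}
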